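\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ve}{\varepsilon}

\title[Reversible Gray-Scott model]{The Reversible Gray-Scott Model: Sharp Range of Well-Posedness and Optimal Convergence Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The reversible Gray-Scott model in a bounded domain of $\R^n$ is shown to have a global solution for every non-negative integrable initial value, and to be well-posed in $L_p$ if and only if $p\ge n$ and $p>1$. Outside this range, a continuum of solutions may emerge from a single initial value. Every solution converges uniformly and exponentially fast to a steady state. The optimal rate of convergence to the positive steady state is identified, along with the time spent near the boundary steady state. Finally, the irreversible limit is shown to hold in the maximum norm with optimal order $\ve$, and linearly stable patterns of the classical model persist for a time of exact order $1/\ve$.
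\end{abstract}

\maketitle

\section{Introduction}

In the Gray-Scott model
\begin{equation}\label{GS}
\begin{split}
\partial_t u_1&= d_1\Delta u_1-u_1u_2^2-k_1u_1+a\,,\\
\partial_t u_2&= d_2\Delta u_2+u_1u_2^2-u_2\,,
\end{split}
\end{equation}
a substrate $U_1$ is supplied at rate $a$ and turned into an autocatalyst $U_2$ by the irreversible reaction $U_1+2U_2\to3U_2$. It is one of the standard models of pattern formation \cite{Pea}. Liang, Jiang, Liu, Wang, and Zhang \cite{LJLWZ} embedded it in the closed reversible network
\[
U_1+2U_2\leftrightarrows 3U_2\,,\qquad U_2\leftrightarrows U_3\,,\qquad U_1\leftrightarrows U_4\,,
\]
which has an entropy and only two steady states of given mass, both constant. The model \eqref{GS} is recovered when the reverse rates are of order $\ve\to0$. Simulations by Hao, Liu, Wang, and Yang \cite{HLWY} indicate that its patterns survive as transients for a time of order $1/\ve$.

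The work closest to ours is that of Lauren\c{c}ot and Walker \cite{LW}, who found that every convex function generates a Liapunov functional for the reversible model. They prove three results. First, the model is globally well-posed in $L_p$ for $p>n$. Second, if also $p\ge3$, every non-negative solution converges in $L_p$ to a steady state. The limit is the positive one unless $U_2$ and $U_3$ are initially absent, and this steady state is locally exponentially stable. Third, for data in $W^1_{p_0}$ with $p_0>n$, $p_0\ge2$, the irreversible limit holds on bounded time intervals in $L_p$ for some $p\in(1,2)$, without a rate.

Our purpose is to bring each of these results into a sharp form. We determine exactly for which $p$ the model is well-posed in $L_p$. We prove global exponential convergence at the optimal rate for all integrable data, and compute the time which elapses before this convergence sets in. We also obtain the optimal error estimate in the irreversible limit. The starting point is that the structure found in \cite{LW} is a linear one: once the factor $u_2^2$ is regarded as a given coefficient, the system generates a symmetric Markov evolution, and Nash's method \cite{Nash} yields smoothing estimates which do not depend on that coefficient.

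\section{Main Results}

Let $\Omega\subset\R^n$ be a smooth bounded domain and $d_i,k_i>0$ for $1\le i\le4$. We study
\begin{equation}\label{U}
\begin{split}
\partial_t u_1&= d_1\Delta u_1-u_1u_2^2+k_2u_2^3-k_1u_1+k_4u_4\,,\\
\partial_t u_2&= d_2\Delta u_2+u_1u_2^2-k_2u_2^3-u_2+k_3u_3\,,\\
\partial_t u_3&= d_3\Delta u_3+u_2-k_3u_3\,,\\
\partial_t u_4&= d_4\Delta u_4+k_1u_1-k_4u_4
\end{split}
\end{equation}
in $(0,\infty)\times\Omega$ with $\bu(0)=\bu^0$, abbreviated as $\partial_t\bu=D\Delta\bu+F(\bu)$. All equations in this paper carry homogeneous Neumann boundary conditions, and $e^{t\Delta}$ is the Neumann heat semigroup. We write $L_p^+$ for the positive cone of $L_p(\Omega,\R^4)$ and $B_r:=\{|x|<r\}$. A \emph{solution} is a function
\[
\bu\in C\big([0,\infty),L_1^+\big)\cap C^{1,2}\big((0,\infty)\times\overline\Omega,\R^4\big)
\]
which satisfies the equations and boundary conditions pointwise for $t>0$. Its mass $\varrho:=\int_\Omega\sum_iu_i\,\rd x$ is constant in time.

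\begin{thm}\label{T1}
Let $p\in[1,\infty)$.
\begin{enumerate}
\item[(a)] For each $\bu^0\in L_p^+$ there is a solution to \eqref{U}. Every such solution belongs to $C([0,\infty),L_p^+)$ and satisfies
\[
\|\bu(t)\|_\infty\le C\big(1+t^{-n/(2p)}\big)\|\bu^0\|_p\,,\qquad t>0\,,
\]
with $C$ independent of $\bu$.
\item[(b)] If $p\ge n$ and $p>1$, then the solution is unique and \eqref{U} generates a global semiflow on $L_p^+$.
\item[(c)] If $p<n$ or $p=n=1$, then there are initial values $\bu^0=(g,0,0,0)\in L_p^+$ of arbitrarily small norm for which \eqref{U} has a continuum of solutions.
\end{enumerate}
\end{thm}

Part (c) holds for all values of the coefficients, and the examples are explicit. Assuming $B_R\subset\Omega$ with $R\le1/4$, we take
\begin{equation}\label{g}
g(x):=\frac{A}{|x|}\mathbf 1_{B_R}(x)\quad (n\ge2)\,,\qquad g(x):=\frac{\mathbf 1_{B_R}(x)}{|x|\,|\ln|x||^{5/4}}\quad(n=1)\,,
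\end{equation}
where $A$ is large but independent of $R$. The autocatalytic reaction can then ignite although no autocatalyst is present.

The range in (b) is the one known for the scalar equation $\partial_tu=\Delta u+u^3$ \cite{BC,Wei}, and we borrow the uniqueness argument from there. The prototype for (c) is the scalar result of Haraux and Weissler \cite{HW}, whose proof by self-similar profiles is different from ours. For general entropy-dissipating systems, only renormalized solutions are available \cite{Fis}.

We turn to the long-term behavior. With
\[
\boldsymbol\mu:=\Big(1,\frac1{k_2},\frac1{k_2k_3},\frac{k_1}{k_4}\Big)\,,\qquad \theta:=\frac{\varrho}{|\Omega|\sum_i\mu_i}\,,
\]
the two steady states of mass $\varrho>0$ are
\[
\bE_\circ:=\theta\boldsymbol\mu\,,\qquad \bE_b:=\frac{\varrho}{|\Omega|(k_1+k_4)}\,(k_4,0,0,k_1)\,.
\]
Let $\lambda>0$ be the spectral gap of the linearization at $\bE_\circ$ in the space of functions of zero mass. If $\nu_1$ is the first positive Neumann eigenvalue of $-\Delta$, then $\lambda$ is the smallest positive number among the eigenvalues of the two $4\times4$ matrices $-F'(\bE_\circ)$ and $\nu_1D-F'(\bE_\circ)$. We also set
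\[
m(t):=\int_\Omega(u_2+u_3)(t,x)\,\rd x\,,\qquad \gamma:=\frac{\varrho\,k_3^2k_4}{|\Omega|^2(1+k_3)^2(k_1+k_4)}\,.
\]

\begin{thm}\label{T2}
Let $\varrho>0$. There are $C,\omega>0$, depending only on $\Omega$, $(d_i)$, $(k_i)$, and $\varrho$, such that the following holds for every solution to \eqref{U} of mass $\varrho$.
\begin{enumerate}
\item[(a)] If $m(1)=0$, then $u_2\equiv u_3\equiv0$ and $\|\bu(t)-\bE_b\|_\infty\le Ce^{-\omega t}$ for $t\ge1$.
\item[(b)] If $m(1)>0$, then there is $T\ge1$ such that
\begin{equation}\label{Tm}
\Big|T-\frac1{\gamma\, m(1)}\Big|\le C\ln\Big(2+\frac1{m(1)}\Big)
\end{equation}
and
\begin{align}
\|\bu(t)-\bE_b\|_\infty&\le C\Big(e^{-\omega t}+\frac1{1+T-t}\Big)\,, &&1\le t\le T\,,\label{slow}\\
\|\bu(t)-\bE_\circ\|_\infty&\le Ce^{-\lambda(t-T)}\,, &&t\ge T\,.\label{fast}
\end{align}
The rate $\lambda$ in \eqref{fast} is optimal.
\item[(c)] One has $C\,m(1)\ge\int_\Omega\min\{u_2^0+u_3^0,1\}\,\rd x$. Moreover, for $p>n$, $m(1)/m(0)\to1$ as $m(0)\to0$, uniformly for $\bu^0$ in bounded subsets of $L_p^+$.
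\end{enumerate}
\end{thm}

Thus every solution with $(u_2^0,u_3^0)\ne(0,0)$ converges to $\bE_\circ$ at the rate $\lambda$, after a waiting time which behaves as $1/(\gamma m(0))$ for bounded families in $L_p$, $p>n$. The criterion of \cite{LW}, by which the limit is $\bE_b$ exactly when $u_2^0=u_3^0=0$, extends to the whole range of Theorem~\ref{T1}(b). It fails outside this range: among the solutions of Theorem~\ref{T1}(c), one converges to $\bE_b$ and all others to $\bE_\circ$. We do not know whether the truncation at height $1$ in Theorem~\ref{T2}(c) is necessary.

The quadratic law behind \eqref{Tm} appears in \cite{LW} as the equation on a local center manifold. We derive it directly for all solutions with small $m$. That positive lower bounds lead to exponential convergence in the presence of boundary equilibria is known from \cite{CJPT,DFT}, where such bounds are assumed initially.

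Our last result concerns the regime $k_2=k_3=k_4=d_4=\ve$. A steady state of \eqref{GS} is called \emph{linearly stable} if the semigroup generated by the linearization decays exponentially in $L_\infty$.

\begin{thm}\label{T3}
Let $(u_1^0,u_2^0,u_3^0,a)\in L_\infty^+$. For $\ve\in(0,1)$, let $\bu_\ve$ be the solution to \eqref{U} with $k_2=k_3=k_4=d_4=\ve$ and initial value $(u_1^0,u_2^0,u_3^0,a/\ve)$. Let $(u_1,u_2,u_3)$ solve \eqref{GS} and $\partial_tu_3=d_3\Delta u_3+u_2$ with initial value $(u_1^0,u_2^0,u_3^0)$. There is $C>0$ such that, for all $\ve\in(0,1)$ and $t\ge0$:
\begin{enumerate}
\item[(a)] $\|u_{1,\ve}(t)\|_\infty+\|u_{2,\ve}(t)\|_\infty+\ve\|u_{3,\ve}(t)\|_\infty+\ve\|u_{4,\ve}(t)\|_\infty\le C$.
\item[(b)] $\sum_{i=1}^3\|(u_{i,\ve}-u_i)(t)\|_\infty+\|\ve u_{4,\ve}(t)-e^{\ve t\Delta}a\|_\infty\le C\ve e^{Ct}$. In general, neither the order $\ve$ nor the exponential growth can be improved.
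\item[(c)] If $(u_1,u_2)(t)$ converges in $L_\infty$ as $t\to\infty$ to a linearly stable steady state $(u_1^*,u_2^*)$ of \eqref{GS}, then
\[
\sum_{i=1}^2\|(u_{i,\ve}-u_i)(t)\|_\infty\le C\ve(1+t)\,.
\]
If moreover $u_1^*$ is not constant and $\eta>0$ is small, then the set of times at which $\sum_{i=1}^2\|u_{i,\ve}(t)-u_i^*\|_\infty\le\eta$ has measure between $c_\eta/\ve$ and $C/\ve$ for all small $\ve$, with $c_\eta>0$.
\end{enumerate}
\end{thm}

For a variant of \eqref{U} in which $U_3$ and $U_4$ do not diffuse, a bound like (a) is assumed in the formal derivation in \cite{HLWY}, and the lifetime in (c) is observed numerically there.

Theorems~\ref{T1}, \ref{T2}, and~\ref{T3} are proved in Sections~\ref{S2}, \ref{S3}, and~\ref{S4}, respectively.

\section{Well-Posedness and Non-Uniqueness}\label{S2}

In this section, the positive constants $c$ and $C$ depend only on $\Omega$, $(d_i)$, $(k_i)$, and the Lebesgue exponents.

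\subsection{The Linear Structure}

As in \cite{LW}, we use the variables $w_i:=u_i/\mu_i$. Then $\bu$ solves \eqref{U} if and only if $\bw$ solves
\begin{equation}\label{L}
\begin{split}
\mu_1(\partial_t-d_1\Delta)z_1&=\beta(z_2-z_1)+k_1(z_4-z_1)\,,\\
\mu_2(\partial_t-d_2\Delta)z_2&=\beta(z_1-z_2)+\mu_2(z_3-z_2)\,,\\
\mu_3(\partial_t-d_3\Delta)z_3&=\mu_2(z_2-z_3)\,,\\
\mu_4(\partial_t-d_4\Delta)z_4&=k_1(z_1-z_4)
\end{split}
\end{equation}
with $\beta=u_2^2$. For a given bounded function $\beta\ge0$, let $S_\beta(t,s)$ be the evolution operator of the linear system \eqref{L}. We put $|\bz|_q^q:=\sum_i\mu_i\|z_i\|_q^q$, $|\bz|_\infty:=\max_i\|z_i\|_\infty$, and $\mathbf 1:=(1,1,1,1)$. Solutions to \eqref{L} satisfy
\begin{equation}\label{en}
\frac{\rd}{\rd t}|\bz|_2^2=-2\mathcal D_\beta[\bz]\,,
\end{equation}
where
\[
\mathcal D_\beta[\bz]:=\int_\Omega\Big(\sum_{i}\mu_id_i|\nabla z_i|^2+\beta(z_1-z_2)^2+\mu_2(z_2-z_3)^2+k_1(z_1-z_4)^2\Big)\,\rd x\,.
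\]

\begin{lem}\label{L1}
The operator $S_\beta(t,s)$ is positive, fixes $\mathbf 1$, and is a contraction for each norm $|\cdot|_q$. For $1\le p\le q\le\infty$,
\begin{equation}\label{sm}
|S_\beta(t,s)\bz|_q\le C\Big(1+(t-s)^{-\frac n2(\frac1p-\frac1q)}\Big)|\bz|_p\,,
\end{equation}
where $C$ does not depend on $\beta$.
\end{lem}

\begin{proof}
The system is cooperative, is solved by $\mathbf 1$, and conserves $\sum_i\mu_i\int_\Omega z_i\,\rd x$. This gives positivity and the contraction property for $q\in\{1,\infty\}$, hence for all $q$. By \eqref{en} and Nash's inequality
\[
\|f\|_2^{2+4/n}\le C\big(\|\nabla f\|_2^2+\|f\|_2^2\big)\|f\|_1^{4/n}\,,
\]
the function $Y(t):=e^{-(t-s)}|S_\beta(t,s)\bz|_2^2$ satisfies $Y'\le-c\,|\bz|_1^{-4/n}Y^{1+2/n}$. This proves \eqref{sm} for $(p,q)=(1,2)$ and $t-s\le1$, and then for all $t>s$ by the contraction property. The adjoint of $S_\beta(t,s)$ for the scalar product associated with $|\cdot|_2$ is the evolution operator with $\beta$ reversed in time. Hence \eqref{sm} holds for $(p,q)=(2,\infty)$, and the other cases follow by composition and interpolation.
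\end{proof}

For a solution $\bu$ we set
\[
V:=u_2(u_1-k_2u_2)\,,\qquad \Gamma(s,t):=\exp\Big(\int_s^t\|V(\tau)\|_\infty\,\rd\tau\Big)\,.
\]

\begin{lem}\label{L2}
Let $\bu$ be a solution and $1\le p\le q\le\infty$. If $\bw^0=\mathbf f+\mathbf h$, then
\begin{equation}\label{ub}
|\bw(t)|_q\le|\mathbf f|_q+C\Big(1+t^{-\frac n2(\frac1p-\frac1q)}\Big)|\mathbf h|_p\,,\qquad t>0\,.
\end{equation}
There is $\kappa>0$, depending only on $(k_i)$, such that for $0\le s<t$, $N>0$, and $1\le i\le4$,
\begin{equation}\label{lb}
w_i(t)\ge e^{-\kappa(1+N^2)(t-s)}\,e^{(t-s)d_i\Delta}\min\{w_i(s),N\}\,.
\end{equation}
Finally, $m'=\int_\Omega Vu_2\,\rd x$ and, whenever $\Gamma(s,t)<\infty$,
\begin{gather}
\Gamma(s,t)^{-1}m(s)\le m(t)\le\Gamma(s,t)\,m(s)\,,\label{m1}\\
\|(u_2,u_3)(t)\|_\infty\le C\,\Gamma(s,t)\min\Big\{\big(1+(t-s)^{-n/2}\big)m(s),\|(u_2,u_3)(s)\|_\infty\Big\}\,.\label{m2}
\end{gather}
\end{lem}

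\begin{proof}
With $\beta=u_2^2$ and $0<s<t$ we have
\[
\bw(t)=S_\beta(t,s)\bw^0+S_\beta(t,s)(\bw(s)-\bw^0)\,.
\]
By \eqref{sm}, the last term tends to zero in $L_\infty$ as $s\to0$. Thus \eqref{ub} follows from Lemma~\ref{L1}.

Since $w_2^2(w_2-w_1)\ge-w_1^3$ for $w_1,w_2\ge0$, each component satisfies
\[
(\partial_t-d_i\Delta)w_i+\kappa(1+w_i^2)w_i\ge0
\]
for a suitable $\kappa$. The right-hand side of \eqref{lb} does not exceed $N$ and therefore satisfies the opposite inequality. The comparison principle gives \eqref{lb} for $s>0$, and the case $s=0$ follows by continuity in $L_1$.

Adding the second and third equations of \eqref{U} gives the formula for $m'$, and \eqref{m1} follows. Moreover, $(w_2,w_3)/\Gamma(s,\cdot)$ is a subsolution to the second and third equations of \eqref{L} with $\beta=0$. Hence Lemma~\ref{L1} yields \eqref{m2}.
\end{proof}

\subsection{Existence and Uniqueness}

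\begin{lem}\label{L3}
Let $(\bu^j)$ be a sequence of solutions with $\bu^j(0)\to\bu^0$ in $L_1$. Then a subsequence converges to a solution with initial value $\bu^0$, in $C([0,\tau],L_1)$ and in $C^{1,2}([1/\tau,\tau]\times\overline\Omega)$ for every $\tau>1$.
\end{lem}

\begin{proof}
Compactness for positive times follows from \eqref{ub} and parabolic regularity. It remains to show that $\bw^j(t)\to\bw^0$ in $L_1$ as $(j,t)\to(\infty,0)$. Let $\underline\bw^j(t)$ be the right-hand side of \eqref{lb} for $\bw^j$ with $s=0$. As $\bw^j\ge\underline\bw^j$, conservation of mass gives
\[
|\bw^j(t)-\underline\bw^j(t)|_1=|\bw^j(0)|_1-e^{-\kappa(1+N^2)t}\,|\min\{\bw^j(0),N\}|_1\,.
\]
Since $\underline\bw^j(t)\to\min\{\bw^0,N\}$ in $L_1$, we obtain
\[
\limsup_{(j,t)\to(\infty,0)}|\bw^j(t)-\bw^0|_1\le2\,|\bw^0-\min\{\bw^0,N\}|_1\,,
\]
and we let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(a),(b)]
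For $\bu^0\in L_\infty^+$, the contraction principle provides a local bounded solution. By Lemma~\ref{L1} it is non-negative and satisfies $|\bw(t)|_\infty\le|\bw^0|_\infty$, so it is global. For $\bu^0\in L_1^+$ we truncate and apply Lemma~\ref{L3}. The $L_\infty$-bound is contained in \eqref{ub}, as is the inequality $|\bw(t)|_p\le|\bw^0|_p$. For $p>1$, this inequality and the continuity in $L_1$ imply continuity in $L_p$ at $t=0$ by uniform convexity. This proves (a).

Let $\bu$ and $\tilde\bu$ be solutions with the same initial value in $L_p^+$. Pointwise,
\[
|F(\bu)-F(\tilde\bu)|\le C\big(1+|\bu|^2+|\tilde\bu|^2\big)|\bu-\tilde\bu|\,.
\]
If $p>n$, then $\|\bu(t)\|_\infty^2+\|\tilde\bu(t)\|_\infty^2=O(t^{-n/p})$ is integrable at $t=0$, and Gronwall's lemma in $L_1$ gives $\bu=\tilde\bu$. If $p=n\ge2$, we use \eqref{ub} with $\mathbf f$ bounded and $\mathbf h$ small in $L_n$ to see that
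\[
\eta(\tau):=\sup_{0<t\le\tau}t^{1/4}\big(\|\bu(t)\|_{2n}+\|\tilde\bu(t)\|_{2n}\big)\longrightarrow0\quad\text{as }\tau\to0\,.
\]
Set $Z:=\sup_{0<t\le\tau}t^{1/4}\|(\bu-\tilde\bu)(t)\|_{2n}<\infty$. Duhamel's formula and the $L_{2n/3}$--$L_{2n}$ estimate for the heat semigroup give, for $t\le\tau\le1$,
\begin{align*}
\|(\bu-\tilde\bu)(t)\|_{2n}&\le CZ\int_0^t(t-s)^{-1/2}\big(1+\eta(\tau)^2s^{-1/2}\big)s^{-1/4}\,\rd s\\
&\le C\big(\tau^{1/2}+\eta(\tau)^2\big)Z\,t^{-1/4}\,.
\end{align*}
Hence $Z=0$ for small $\tau$, and $\bu=\tilde\bu$ since both are bounded afterwards.

Finally, let $t_j\to t$ and $\bu^j(0)\to\bu^0$ in $L_p$. By Lemma~\ref{L3} and uniqueness, $\bu^j(t_j)\to\bu(t)$ in $L_\infty$ if $t>0$ and in $L_1$ if $t=0$. In the latter case, $|\bw^j(t_j)|_p\le|\bw^j(0)|_p$ upgrades the convergence to $L_p$ as above.
\end{proof}

\subsection{Non-Uniqueness}

For $\bu^0=(g,0,0,0)$, one solution is $\bw(t)=S_0(t,0)\bw^0$, for which $u_2=u_3=0$. We obtain others by inserting a small amount of $U_2$ at a time $t_0$ and letting $t_0\to0$.

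Let $g$ be given by \eqref{g} with $A\ge1$, and put
\[
\ell(t):=A\quad(n\ge2)\,,\qquad \ell(t):=|\ln t|^{-1/4}\quad(n=1)\,.
\]
Let $t_*\in(0,R^2/16]$, $t_0=4^{-j}t_*$ with $j\ge1$, and $\sigma\in[0,1]$. We define $\bw(t):=S_0(t,0)(g,0,0,0)$ for $t<t_0$. At time $t_0$ we replace the vanishing second component by
\[
w_2(t_0):=\sigma\min\{1,\ell(t_0)\}\,t_0^{-1/2}\,\mathbf 1_{B_{2\sqrt{t_0}}}\,,
\]
and for $t>t_0$ we continue with the solution to \eqref{U} issued from this bounded value. The constants $c$ and $C$ below do not depend on $A$, $R$, $t_*$, $t_0$, or $\sigma$.

We need three estimates. First, with $\beta=u_2^2$ and $t\ge t_0$,
\[
\bw(t)=S_\beta(t,0)(g,0,0,0)+S_\beta(t,t_0)(0,w_2(t_0),0,0)\,.
\]
We apply Lemma~\ref{L1} to each piece, measuring $g\mathbf 1_{B_{\sqrt t}}$ in $L_1$ and the rest of $g$ in $L_\infty$. We measure $w_2(t_0)$ in $L_\infty$ if $t\le2t_0$ and in $L_1$ otherwise. This gives
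\begin{equation}\label{n1}
|\bw(t)|_\infty\le C_0\,\ell(t)\,t^{-1/2}\,,\qquad 0<t\le t_*\,,
\end{equation}
with $C_0\ge1$.

Second, the $C^2$-function $\zeta_r(x):=(1-|x|^2/r^2)_+^3$ satisfies $\Delta\zeta_r\ge-Cr^{-2}\zeta_r$. For $r\le R$, the first two equations of \eqref{U} therefore give
\[
\frac{\rd}{\rd t}\int_\Omega(u_1+u_2)\zeta_r\,\rd x\ge-\frac C{r^2}\int_\Omega(u_1+u_2)\zeta_r\,\rd x\,.
\]
The jump at $t_0$ only increases the integral. Hence
\begin{equation}\label{n2}
\int_\Omega(u_1+u_2)(s)\,\zeta_r\,\rd x\ge c\int_\Omega g\,\zeta_r\,\rd x\ge c\,\ell(r^2)\,r^{n-1}\,,\qquad 0\le s\le2r^2\,.
\end{equation}

Third, for $L\ge1$ there is $c_L>0$ such that, if $B_{2Lr}\subset\Omega$ and $f\ge0$,
\begin{equation}\label{n3}
e^{sd_i\Delta}f\ge c_L\,r^{-n}\int_{B_{Lr}}f\,\rd x\quad\text{in }B_{Lr}\,,\qquad \frac{r^2}2\le s\le3r^2\,.
\end{equation}
This follows by comparison with the Dirichlet heat kernel of $B_{2Lr}$ and scaling.

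\begin{lem}\label{L4}
Let $\sigma=1$. If $n\ge2$ and $A$ is large, or if $n=1$ and $t_*$ is small, then there is $m_*>0$, independent of $j$, such that $m(t_*)\ge m_*$.
\end{lem}

\begin{proof}[Proof for $n\ge2$]
We show that, for suitable $\delta\in(0,1]$ and $A$,
\begin{equation}\label{P}
w_2(r^2)\ge\delta/r\quad\text{in }B_{2r}
\end{equation}
for $r=\sqrt{t_0},2\sqrt{t_0},\dots,\sqrt{t_*}$. This is clear for $r=\sqrt{t_0}$. Assume \eqref{P} for some $r\le\sqrt{t_*}/2$.

Comparison with a subsolution gives $e^{sd_2\Delta}\mathbf 1_{B_{2r}}\ge e^{-Cs/r^2}\zeta_{2r}$. Thus \eqref{lb} with $N=1/r$ shows that $w_2\ge c\delta/r$ in $[r^2,2r^2]\times B_r$. There, the function $y:=1/w_2$ satisfies $y\le Cr/\delta$ and
\[
\mu_2(w_1-w_2)\le-\partial_ty+d_2\Delta y+y\,.
\]
(The reciprocal of a concentration is used in a similar way in \cite{CJPT}.) Multiplying by $\zeta_r$ and integrating by parts, we find
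\[
\int_{r^2}^{2r^2}\!\!\int_\Omega(w_1-w_2)\zeta_r\,\rd x\,\rd t\le\frac{C}{\delta}\,r^{n+1}\,.
\]
Since $u_1+u_2=(w_1-w_2)+(1+\mu_2)w_2$, it follows from \eqref{n2} that
\[
(1+\mu_2)\int_{r^2}^{2r^2}\!\!\int_\Omega w_2\,\zeta_r\,\rd x\,\rd t\ge\Big(c_1A-\frac{C_1}\delta\Big)r^{n+1}\,.
\]
If $A\ge2C_1/(c_1\delta)$, there is thus $s\in[r^2,2r^2]$ with $\int_{B_r}w_2(s)\,\rd x\ge cAr^{n-1}$. By \eqref{n1}, $\min\{w_2(s),1/r\}\ge w_2(s)/(C_0A)$, so that
\[
\int_{B_r}\min\{w_2(s),1/r\}\,\rd x\ge c\,r^{n-1}\,.
\]
The factor $A$ has cancelled. Now \eqref{lb} with $N=1/r$ and \eqref{n3} with $L=4$ yield $w_2(4r^2)\ge c_2/r$ in $B_{4r}$, where $c_2$ depends neither on $A$ nor on $\delta$. We choose $\delta:=\min\{1,c_2\}$ and then $A\ge2C_1/(c_1\delta)$. This gives \eqref{P} for $2r$ and closes the induction.
\end{proof}

\begin{proof}[Proof for $n=1$]
Let $t\in(t_0,t_*]$. For small $t_*$, \eqref{n1} gives $\|V(t)\|_\infty\le1/(4t)$. Hence $|m'|\le m/(4t)$ and $m(s)\le(t/s)^{1/4}m(t)$ for $s\le t$. Using \eqref{m2} with $s=\max\{t_0,t/2\}$, and its second alternative when $t\le2t_0$, we obtain
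\begin{equation}\label{n4}
\|u_2(t)\|_\infty\le C\,m(t)\,t^{-1/2}\,.
\end{equation}

We next localize $u_2$. The moment $I:=\int_\Omega x^2(u_2+u_3)\,\rd x$ satisfies $I'\le Cm+I/(4t)$, since the boundary terms are non-positive. Thus
\[
(I/m)'\le C+\frac{I/m}{2t}\,,\qquad (I/m)(t_0)\le4t_0\,,
\]
and therefore $I\le Ctm$. In addition,
\[
\int_\Omega u_3(t)\,\rd x\le\int_{t_0}^tm(s)\,\rd s\le\frac43\,t\,m(t)\le\frac{m(t)}4\,.
\]
By Chebyshev's inequality there is $L\ge1$, independent of $t_0$ and $t_*$, such that
\begin{equation}\label{n5}
\int_{B_{L\sqrt t}}u_2(t)\,\rd x\ge\frac{m(t)}2\,.
\end{equation}
We decrease $t_*$ so that $B_{2L\sqrt{t_*}}\subset\Omega$.

By \eqref{n2}, $\int_{B_{\sqrt t}}(u_1+u_2)(t/2)\,\rd x\ge c_3\ell(t)$, while $\int_\Omega u_2(t/2)\,\rd x\le2m(t)$. Suppose that $m(t)\le c_3\ell(t)/4$. Then $\int_{B_{\sqrt t}}u_1(t/2)\,\rd x\ge c_3\ell(t)/2$. On $[t/2,t]$ we have
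\[
(\partial_t-d_1\Delta)u_1\ge-(u_2^2+k_1)u_1\ge-\frac Ct\,u_1\,,
\]
so that \eqref{n3} gives $u_1(t)\ge c\,\ell(t)t^{-1/2}$ in $B_{L\sqrt t}$. Together with \eqref{n4}, \eqref{n5}, and the Cauchy-Schwarz inequality, this implies
\[
m'(t)=\int_\Omega\big(u_1u_2^2-k_2u_2^3\big)\,\rd x\ge\frac{m(t)^2}t\big(c_4\ell(t)-C_4m(t)\big)\,.
\]

Set $\delta:=\min\{\mu_2,c_3/4,c_4/(2C_4)\}$ and decrease $t_*$ so that $\ell(t_*)^2<2c_4\delta$. We have $m(t_0)=4\mu_2\ell(t_0)>\delta\ell(t_0)$. At a first time $t\le t_*$ with $m(t)=\delta\ell(t)$ we would get
\[
m'(t)\ge\frac{c_4\delta^2\ell(t)^3}{2t}>\frac{\delta\ell(t)^5}{4t}=\delta\ell'(t)\,,
\]
which is impossible. Hence $m(t_*)>\delta\ell(t_*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(c)]
The function $g$ belongs to $L_p(\Omega)$, and its norm tends to zero as $R\to0$. Fix $\alpha\in[0,m_*]$. For each $j$, the number $m(t_*)$ depends continuously on $\sigma$, vanishes for $\sigma=0$, and is at least $m_*$ for $\sigma=1$. We choose $\sigma$ such that $m(t_*)=\alpha$ and call the resulting function $\bu^j$.

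The shifts $\bu^j(t_0+\cdot)$ are solutions. Their initial values converge to $(g,0,0,0)$ in $L_1$ as $j\to\infty$, since $\|w_2(t_0)\|_1\le C\ell(t_0)t_0^{(n-1)/2}\to0$. By Lemma~\ref{L3}, there is a solution with initial value $(g,0,0,0)$ and $m(t_*)=\alpha$. Different values of $\alpha$ give different solutions.
\end{proof}

\begin{rem}
For $n\ge2$, these solutions are bounded in $L_{3/2}$ and satisfy \eqref{n1}. Thus $\|F(\bu(t))\|_1=O(t^{-3/4})$ as $t\to0$, and they are also mild solutions up to $t=0$.
\end{rem}

\section{Long-Term Behavior}\label{S3}

We fix $\varrho>0$ and allow the constants to depend on it. By \eqref{ub}, every solution of mass $\varrho$ satisfies
\begin{equation}\label{K}
|\bw(t)|_\infty+\|V(t)\|_\infty\le C\,,\qquad t\ge1/2\,.
\end{equation}

\subsection{Positive Steady State}

In the variables $\bw$, the steady state $\bE_\circ$ is $\theta\mathbf 1$, and the linearization at this point is \eqref{L} with $\beta=\beta_\circ:=(\mu_2\theta)^2$. Consequently,
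\begin{equation}\label{gap}
\lambda=\min\Big\{\mathcal D_{\beta_\circ}[\bz]\ :\ |\bz|_2=1\,,\ \sum_i\mu_i\int_\Omega z_i\,\rd x=0\Big\}\,.
\end{equation}
The minimum is attained by compactness. It is positive because $\mathcal D_{\beta_\circ}$ vanishes only on $\R\mathbf 1$ (see also \cite{LW}). The description of $\lambda$ given before Theorem~\ref{T2} follows by expanding $\bz$ in Neumann eigenfunctions.

\begin{lem}\label{L5}
Let $\eta>0$. If $\eta\le w_i(t_0)\le1/\eta$ in $\Omega$ for all $i$, then
\[
|\bw(t)-\theta\mathbf 1|_\infty\le C_\eta\,e^{-\lambda(t-t_0)}\,|\bw(t_0)-\theta\mathbf 1|_\infty\,,\qquad t\ge t_0\,.
\]
Moreover, there is a solution with $|\bw(t)-\theta\mathbf 1|_\infty\ge ce^{-\lambda t}$ for all $t\ge0$.
\end{lem}

\begin{proof}
The function $\bz:=\bw-\theta\mathbf 1$ solves \eqref{L} with $\beta=u_2^2$ and has zero mass. Setting $\vartheta(t):=\min\{1,\inf_\Omega w_2(t)^2/\theta^2\}$, we have $\mathcal D_\beta\ge\vartheta\,\mathcal D_{\beta_\circ}$. By \eqref{en} and \eqref{gap},
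\[
|\bz(t)|_2\le\exp\Big(-\lambda\int_{t_0}^t\vartheta(s)\,\rd s\Big)|\bz(t_0)|_2\,.
\]
By Lemma~\ref{L1}, the same inequality holds for $|\cdot|_\infty$ up to a constant factor. Lemma~\ref{L1} also gives $w_2(t)\ge\eta$ for $t\ge t_0$. So $\vartheta$ is bounded from below and $|\bz(t)|_\infty$ decays exponentially. Since $1-\vartheta\le2|\bz|_\infty/\theta$, we deduce that $\int_{t_0}^\infty(1-\vartheta)\,\rd s\le C_\eta$. This proves the first claim.

Let $\boldsymbol\psi$ be a minimizer in \eqref{gap}, which is a smooth eigenfunction, and take $\bw^0=\theta\mathbf 1+s\boldsymbol\psi$ with $s>0$ small. By the first claim, $\alpha:=\sum_i\mu_i\int_\Omega z_i\psi_i\,\rd x$ satisfies
\[
|\alpha'+\lambda\alpha|=\Big|\int_\Omega(\beta-\beta_\circ)(z_1-z_2)(\psi_1-\psi_2)\,\rd x\Big|\le Cs^2e^{-2\lambda t}\,.
\]
Hence $e^{\lambda t}\alpha(t)\ge s-Cs^2>0$.
\end{proof}

\begin{lem}\label{L6}
Let $\eta>0$. If $m(T)\ge\eta$ for some $T\ge1$, then \eqref{fast} holds with a constant depending also on $\eta$.
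\end{lem}

\begin{proof}
By \eqref{L} and \eqref{K}, for $t\ge1$,
\[
(\partial_t-d_i\Delta+C)w_i\ge c\,h_i\,,\qquad (h_1,h_2,h_3,h_4):=(w_2^3,w_3,w_2,w_1)\,.
\]
One of $u_2(T)$ and $u_3(T)$ has integral at least $\eta/2$. Since $e^{sd_i\Delta}f\ge c\int_\Omega f\,\rd x$ for $f\ge0$ and $s\ge1$, the corresponding component of $\bw$ is at least $c\eta$ on $[T+1,T+4]\times\Omega$. Comparison with spatially constant subsolutions then gives successively $w_2,w_3\ge c\eta$ on $[T+2,T+4]$, $w_1\ge c\eta^3$ on $[T+3,T+4]$, and $w_4(T+4)\ge c\eta^3$. We conclude by Lemma~\ref{L5} with $t_0=T+4$, using \eqref{K} on $[T,T+4]$.
\end{proof}

\subsection{Boundary Steady State}

The form $\mathcal D_0$ vanishes exactly on the span of $(1,0,0,1)$ and $(0,1,1,0)$. Let $\Pi$ be the orthogonal projection onto this span. In the original variables, $\Pi\bw$ corresponds to
\begin{equation}\label{Pi}
\frac1{|\Omega|}\Big(\frac{k_4(\varrho-m)}{k_1+k_4},\frac{k_3m}{1+k_3},\frac m{1+k_3},\frac{k_1(\varrho-m)}{k_1+k_4}\Big)\,.
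\end{equation}
The semigroup $S_0(t):=S_0(t,0)$ is self-adjoint and compact for $t>0$. Together with Lemma~\ref{L1}, this provides $\omega>0$ such that
\begin{equation}\label{S0}
|S_0(t)(1-\Pi)\bz|_\infty\le Ce^{-2\omega t}|\bz|_\infty\,,\qquad t\ge0\,.
\end{equation}
Both $S_0(t)$ and $\Pi$ act separately on the pairs $(z_1,z_4)$ and $(z_2,z_3)$.

\begin{lem}\label{L7}
There are $\eta_0>0$ and $C_5>0$ such that, if $t\ge1$ and $0<m\le\eta_0$ on $[1,t]$, then
\begin{equation}\label{red}
\|\bu(t)-\bE_b\|_\infty+\Big|\Big(\frac1m\Big)'(t)+\gamma\Big|\le C_5\big(e^{-\omega t}+m(t)\big)\,.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{m1}, \eqref{m2}, and \eqref{K}, we have for $s\ge1$
\[
\|(u_2,u_3)(s)\|_\infty\le Cm(s-1/2)\le Cm(s)\,.
\]
Thus $Q:=u_2^2(u_1-k_2u_2)$ satisfies $\|Q\|_\infty\le Cm^2$, and $|m'|\le Cm^2$. For small $\eta_0$ it follows that $m(s)\le e^{\omega(t-s)/2}m(t)$ for $1\le s\le t$. We apply $1-\Pi$ to Duhamel's formula
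\[
\bw(t)=S_0(t-1)\bw(1)+\int_1^tS_0(t-s)\big(-Q,Q/\mu_2,0,0\big)(s)\,\rd s\,.
\]
By \eqref{S0}, the integral contributes at most $C\int_1^te^{-2\omega(t-s)}m(s)^2\,\rd s\le Cm(t)^2$. The first term contributes at most $Ce^{-2\omega t}$. Its second and third components contribute at most $Ce^{-2\omega t}m(1)\le Ce^{-\omega t}m(t)$. In view of \eqref{Pi}, we obtain
\begin{align*}
\|\bu(t)-\bE_b\|_\infty&\le C\big(e^{-\omega t}+m(t)\big)\,,\\
\Big\|u_2(t)-\frac{k_3\,m(t)}{(1+k_3)|\Omega|}\Big\|_\infty&\le Cm(t)\big(e^{-\omega t}+m(t)\big)\,.
\end{align*}
Inserting both estimates in $m'=\int_\Omega Q\,\rd x$ gives $|m'-\gamma m^2|\le Cm^2(e^{-\omega t}+m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
(a) If $m(1)=0$, then $m\equiv0$ by \eqref{m1}. So $\bw(t)=S_0(t-1)\bw(1)$, and \eqref{S0} applies.

(b) If $m(1)>0$, then $m>0$ on $[1,\infty)$ by \eqref{m1}. Set
\[
\eta:=\min\{\eta_0,\gamma/(2C_5)\}\,,\qquad T:=\inf\{t\ge1\ :\ m(t)\ge\eta\}\,.
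\]
If $T=1$, then \eqref{Tm} and \eqref{slow} are obvious. Otherwise, \eqref{red} gives
\[
\frac1{m(t)}\ge\frac1{m(t')}+\frac\gamma2(t'-t)-C\,,\qquad 1\le t\le t'<T\,.
\]
Hence $T\le C(1+1/m(1))<\infty$. Letting $t'\to T$ and using $m\le\eta$, we also get $m(t)\le C/(1+T-t)$ on $[1,T]$. Together with \eqref{red}, this proves \eqref{slow}. Integrating \eqref{red} over $(1,T)$ then yields
\[
\Big|\frac1\eta-\frac1{m(1)}+\gamma(T-1)\Big|\le C(1+\ln T)\,,
\]
and \eqref{Tm} follows. In both cases, \eqref{fast} is a consequence of Lemma~\ref{L6}, and the optimality of $\lambda$ was shown in Lemma~\ref{L5}.

(c) The first claim follows by integrating \eqref{lb} with $s=0$, $t=N=1$, and $i=2,3$. Let $p>n$ and $\|\bu^0\|_p\le M$. By Theorem~\ref{T1}(a), $\|\bu(t)\|_\infty\le C_Mt^{-n/(2p)}$ for $t\le1$, so that $\Gamma(0,1)\le C_M$. Then \eqref{m2} gives $\|u_2(t)\|_\infty\le C_Mt^{-n/2}m(0)$, and \eqref{m1} implies
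\[
\Big|\ln\frac{m(1)}{m(0)}\Big|\le C_M\int_0^1t^{-n/(2p)}\min\big\{t^{-n/(2p)},t^{-n/2}m(0)\big\}\,\rd t\,.
\]
The right-hand side tends to zero with $m(0)$ by dominated convergence.
\end{proof}

\section{Convergence to the Classical Gray-Scott Model}\label{S4}

In this section, the constants may depend on $\Omega$, $d_1$, $d_2$, $d_3$, $k_1$, and $(u_1^0,u_2^0,u_3^0,a)$, but not on $\ve$ or $t$. We set
\[
(v_1,v_2,v_3,v_4):=(u_{1,\ve},u_{2,\ve},\ve u_{3,\ve},\ve u_{4,\ve})\,,\qquad Q:=v_2^2(v_1-\ve v_2)\,,
\]
so that
\begin{equation}\label{Ve}
\begin{aligned}
(\partial_t-d_1\Delta+k_1)v_1&=v_4-Q\,, & (\partial_t-d_3\Delta+\ve)v_3&=\ve v_2\,,\\
(\partial_t-d_2\Delta+1)v_2&=v_3+Q\,, & (\partial_t-\ve\Delta+\ve)v_4&=\ve k_1v_1\,.
\end{aligned}
\end{equation}
Here $\bw=(v_1,\ve v_2,\ve v_3,v_4/k_1)$. The inequality $|\bw(t)|_\infty\le|\bw^0|_\infty$ and conservation of mass give
\begin{equation}\label{v0}
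\|v_1\|_\infty+\ve\|v_2\|_\infty+\ve\|v_3\|_\infty+\|v_4\|_\infty+\|v_3\|_1\le C\,,\qquad t\ge0\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T3}(a)]
We transfer the bound on $v_1$ to $v_2$ by maximal regularity, an idea which goes back to Hollis, Martin, and Pierre \cite{HMP}. In addition, we have to control the feedback through $v_3$. Let $p:=n+3$ and
\[
\mathcal Kf(t):=\int_0^te^{(t-s)(d_2\Delta-1)}f(s)\,\rd s\,,\qquad [f]_p:=\sup_{t\ge0}\|f\|_{L_p((t,t+1)\times\Omega)}\,.
\]
By \cite{Lam}, the operator $\Delta\mathcal K$ is bounded on $L_p((0,2)\times\Omega)$. Moreover, $\Delta e^{s(d_2\Delta-1)}$ has norm at most $Ce^{-s}$ on $L_p(\Omega)$ for $s\ge1$. Splitting $f$ at time $t-1$, we deduce that $[\Delta\mathcal Kf]_p\le C\|f\|_{L_\infty((0,\infty)\times\Omega)}$.

The function $G:=v_1-e^{t(d_1\Delta-k_1)}u_1^0$ is bounded by \eqref{v0}, vanishes at $t=0$, and solves $(\partial_t-d_1\Delta+k_1)G=v_4-Q$. Therefore
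\[
\mathcal KQ=-G+(d_1-d_2)\Delta\mathcal KG+\mathcal K\big(v_4+(1-k_1)G\big)\,.
\]
It follows that $h:=v_2-\mathcal Kv_3=e^{t(d_2\Delta-1)}u_2^0+\mathcal KQ$ satisfies $[h]_p\le C$.

Let $\tilde f$ denote $f$ minus its spatial mean, and let $X:=\sup_{t\ge0}\|\tilde v_3(t)\|_p$, which is finite by \eqref{v0}. On functions with zero mean, $e^{sd_2\Delta}$ has norm at most $\min\{1,Ce^{-cs}\}$ in $L_p$. Hence
\[
\|\mathcal K\tilde v_3(t)\|_p\le qX\,,\qquad q:=\int_0^\infty e^{-s}\min\{1,Ce^{-cs}\}\,\rd s<1\,.
\]
The equation for $v_3$ now gives
\[
\|\tilde v_3(t)\|_p\le C+\ve\int_0^te^{-\ve(t-s)}\big(\|\tilde h(s)\|_p+qX\big)\,\rd s\le C+qX\,,
\]
so that $X\le C$. The mean of $v_3$ is bounded by \eqref{v0}. Thus $[v_3]_p+[v_2]_p\le C$.

Since $p>n+2$, the $L_{p/2}$--$L_\infty$ estimate for the heat semigroup and H\"older's inequality give $\|\mathcal Kf(t)\|_\infty\le C[f]_{p/2}$. As $Q\le Cv_2^2$, we conclude that
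\[
0\le v_2\le\|u_2^0\|_\infty+\mathcal K\big(Cv_2^2+v_3\big)\le C\,.
\]
The comparison principle finally yields $v_3\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(b)]
By (a) and \eqref{Ve},
\begin{equation}\label{v34}
\|v_3(t)\|_\infty+\|v_4(t)-e^{\ve t\Delta}a\|_\infty\le C\ve(1+t)\,.
\end{equation}
Since $a$ is merely bounded, $v_4-a$ need not be small in $L_\infty$. We therefore introduce the corrector $\phi:=(k_1-d_1\Delta)^{-1}(v_4-a)$. The operator $(k_1-d_1\Delta)^{-1}\Delta$ extends to a bounded operator on $L_\infty$, so the equation for $v_4$ gives $\|\partial_t\phi\|_\infty\le C\ve$ and $\|\phi(t)\|_\infty\le C\ve t$.

The function $\by:=(v_1-\phi-u_1,v_2-u_2)$ vanishes at $t=0$ and solves
\begin{equation}\label{y}
\partial_t\by=\mathcal A\by+B_\ve(t)\by+\mathbf f_\ve\,,
\end{equation}
where $\mathcal A:=\mathrm{diag}[d_1\Delta-k_1,d_2\Delta-1]$ and
\begin{align*}
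B_\ve(t)\by&:=\big(v_2^2y_1+u_1(v_2+u_2)y_2\big)(-1,1)\,,\\
\mathbf f_\ve&:=\big(\phi v_2^2-\ve v_2^3\big)(-1,1)+(-\partial_t\phi,v_3)\,.
\end{align*}
In particular, $\|\mathbf f_\ve(t)\|_\infty\le C\ve(1+t)$.

On each compact subinterval of the maximal interval of existence of the bounded mild solution $(u_1,u_2)$, Gronwall's lemma shows that $\by\to0$ uniformly as $\ve\to0$. Thus $(u_1,u_2)$ inherits the bound (a) and is global. Consequently, $B_\ve(t)$ is bounded uniformly in $\ve$ and $t$, and a second application of Gronwall's lemma gives $\|\by(t)\|_\infty\le C\ve e^{Ct}$. Since $(\partial_t-d_3\Delta)(u_{3,\ve}-u_3)=y_2-v_3$, the estimate in (b) now follows from \eqref{v34}.

To prove optimality, take a constant $a>2\sqrt{k_1}$ and let $s$ be the smaller root of $s^2-as+k_1=0$. Let $(u_1^0,u_2^0)=(1/s,s)$, which is a steady state of \eqref{GS}, and let $u_3^0\ge0$ be constant. All solutions are then spatially constant. The Jacobian
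\[
J=\begin{pmatrix}-s^2-k_1&-2\\ s^2&1\end{pmatrix}
\]
has determinant $s^2-k_1<0$. So it has one positive eigenvalue $\nu$, and the corresponding left eigenvector $\mathbf l$ satisfies $l_2\ne0$. The error $\mathbf e:=(v_1-1/s,v_2-s)$ solves
\[
\mathbf e'=J\mathbf e+O(|\mathbf e|^2)+\big(\ve v_2^3+v_4-a,\ v_3-\ve v_2^3\big)\,,\qquad\mathbf e(0)=0\,,
\]
and the last term is $O(\ve(1+t))$ by \eqref{v34}. Duhamel's formula and a continuation argument give $|\mathbf e(t)|\le C\ve e^{\nu t}$ as long as $\ve e^{\nu t}$ is below a small constant. In this range, the equations for $v_3$ and $v_4$ show that
\[
\mathbf e'=J\mathbf e+\ve\,\mathbf p(t)+O(\ve^2e^{2\nu t})\,,\qquad \mathbf p(t):=\big(s^3-st,\ u_3^0-s^3+st\big)\,.
\]
Therefore
\[
\mathbf l\cdot\mathbf e(t)=\ve e^{\nu t}\Big(\int_0^te^{-\nu\tau}\,\mathbf l\cdot\mathbf p(\tau)\,\rd\tau+O(\ve e^{\nu t})\Big)\,.
\]
As $l_2\ne0$, the integral has a non-zero limit as $t\to\infty$ for all but at most one value of $u_3^0$. For such $u_3^0$ there are $t_1,c>0$ such that $|\mathbf e(t)|\ge c\,\ve e^{\nu t}$ for $t_1\le t\le\nu^{-1}\ln(c/\ve)$.
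\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(c)]
Let $\mathcal A+B$ be the linearization of \eqref{GS} at $(u_1^*,u_2^*)$. Its semigroup has norm at most $Ke^{-\omega_*t}$ on $L_\infty$ for some $K,\omega_*>0$. In the operator norm of $L_\infty$,
\[
\|B_\ve(t)-B\|\le C\big(\|(u_1-u_1^*,u_2-u_2^*)(t)\|_\infty+\|\by(t)\|_\infty\big)\,.
\]
Hence there are $t_1,\eta_1>0$ such that $\|B_\ve(t)-B\|\le\omega_*/(2K)$ whenever $t\ge t_1$ and $\|\by(t)\|_\infty\le\eta_1$. We use (b) on $[0,t_1]$, and Duhamel's formula for \eqref{y} with Gronwall's lemma beyond $t_1$. This gives $\|\by(t)\|_\infty\le C_6\ve(1+t)$ as long as $\|\by\|_\infty\le\eta_1$ on $[t_1,t]$, and thus as long as $C_6\ve(1+t)<\eta_1$. For all other times, the claimed error estimate is a consequence of (a).

By this estimate, the set of times in (c) contains an interval $[t_\eta,2c_\eta/\ve]$ with $t_\eta$ independent of $\ve$, which gives the lower bound on its measure. For the upper bound, \eqref{en} yields
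\[
2d_1\int_0^\infty\|\nabla v_1\|_2^2\,\rd t\le|\bw^0|_2^2=\|u_1^0\|_2^2+\ve\|u_2^0\|_2^2+\ve^2\|u_3^0\|_2^2+\frac{\|a\|_2^2}{k_1\ve}\le\frac C\ve\,.
\]
If $u_1^*$ is not constant and $\eta$ is small, then $\|v_1(t)-u_1^*\|_\infty\le\eta$ implies $\|\nabla v_1(t)\|_2\ge c$ by the Poincar\'e-Wirtinger inequality. The set of such times therefore has measure at most $C/\ve$.
\end{proof}

\end{document}
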